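\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,urlcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\TT}{\mathsf{T}}

\begin{document}

\title{Classical correlations of Generic States can Die before Entanglement under Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of up to five qubits indicate that the classical correlation (CC) of Haar random states decreases under local noise. We determine this decay exactly in the limit of many qubits. For two extensive blocks of a random state, with an arbitrary nonunitary channel acting on each qubit, we prove a closed formula for the classical discord per qubit. The optimisation covers all collective measurements, including those tailored to the state. The formula depends on three single-qubit parameters of the channel and has three phases, in one of which CC is exponentially small. For two equal halves, this phase begins at noise strength $p\approx0.10$ for depolarizing noise and $p\approx0.27$ for amplitude damping, while CC stays extensive under any incomplete phase damping. We also prove that mutual information, quantum discord and entanglement remain extensive up to $p\approx0.19$ and $p=1/2$ in the first two cases. Hence CC of generic states can be strictly more fragile than entanglement.
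\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every quantum state that is stored or distributed is exposed to noise, and its correlations tolerate this to different degrees. The entanglement of two qubits can disappear at a finite noise strength \cite{YuEberly}. The classical correlation (CC) that enters the definition of quantum discord \cite{HV,OZ} vanishes only on product states, and it can even stay constant as the noise grows \cite{Mazzola}. Such examples suggest that CC is the robust part of the total correlation.

Konar, Maity and Sen(De) \cite{KMS} questioned this picture for generic states. They sampled Haar random states of three, four and five qubits and applied phase damping (PDC), depolarizing (DPC) and amplitude damping (ADC) channels. In most cases the average CC fell with the noise, much as quantum correlations do. For the entropic measures, their evidence is numerical and concerns pairs of qubits. It leaves open what the law of decay is in large systems, and whether CC can be lost before entanglement.

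For many qubits, the answer is known when the only disturbance is the loss of a subsystem. Hayden, Leung and Winter \cite{HLW} found the entanglement of formation of the resulting states, and showed that they can be highly entangled while carrying very little CC. Together with the Koashi--Winter identity \cite{KW}, this gives CC for noiseless tripartitions \cite{Mori}. The relative entropy of entanglement of these states is also known \cite{MY}. For a fixed measurement basis, Sherry, Mandal and Roy \cite{SMR} identified phases with extensive and with exponentially small Holevo information. Under local noise, the spectra and coding thresholds of Haar random codes \cite{Sommers} and the distinguishability of scrambled states \cite{Liu} have been studied. To our knowledge, however, the optimised CC of large random states has not been determined for any of the three channels above. The difficulty is that the best measurement may depend on the state, while local noise destroys the unitary invariance used in Ref.~\cite{HLW} to control all measurements at once.

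In this work, we solve the problem for every nonunitary qubit channel. Let a fraction $b$ of the $N$ qubits be measured to learn about a fraction $a$, and let the remaining fraction $c$ be discarded. We prove that CC per qubit converges to
\begin{equation}
j=\begin{cases}
a\chi, & a+c<bq,\\[2pt]
\big[\min\{aq-c,\,b\}-bs\big]_+, & a+c>bq,
\end{cases}
\label{eq:main}
\end{equation}
where $[x]_+=\max\{x,0\}$ and $q,s,\chi$ are entropic parameters of one use of the channel. If $a+c>bq$ and $aq<bs+c$, CC is exponentially small in $N$. For DPC and ADC, we show that this happens while the state is still extensively entangled. Thus ordinary decoherence hides correlations from local measurements, as in the random constructions of data hiding and locking \cite{HLSW,DFHL}.

The main new tool is a uniform estimate for Gaussian quadratic forms indexed by two families of matrices. For general channels we combine it with two recent theorems on entanglement cost \cite{AF,Wyderka}. These are not needed for unital channels, such as PDC and DPC.

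Sec.~\ref{sec:merits} introduces the measures and the known results that we use. In Sec.~\ref{sec:death} we establish the phase with exponentially small CC. Sec.~\ref{sec:law} proves Eq.~(\ref{eq:main}) and evaluates it for the three channels. Sec.~\ref{sec:other} compares CC with quantum and total correlations, and Sec.~\ref{sec:conclusion} concludes. The Gaussian estimates are derived in the appendices.

\section{Figures of merit for states and channels}
\label{sec:merits}

Let $|\psi\rangle$ be a Haar random state of $N$ qubits, divided into blocks $A,B,C$ with $n_A/N\to a>0$, $n_B/N\to b>0$ and $n_C/N\to c\ge0$. For a fixed nonunitary qubit channel $\Lambda$, we study
\begin{equation}
\rho=\Lambda^{\otimes(n_A+n_B)}\big(\tr_C|\psi\rangle\langle\psi|\big).
\end{equation}
Entropies are in bits, $h$ is the binary entropy, and $\E$ denotes the average. A quantity is \emph{negligible} if its modulus is at most $2^{-\gamma N}$ for some $\gamma>0$ and all large $N$. The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. For $T\ge0$, $\|T\|_{(r)}$ is the sum of its $r$ largest eigenvalues. The symbol $\lesssim$ hides an absolute constant.

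{\it Classical discord of blocks.} As in Ref.~\cite{KMS}, we call the measure of Henderson and Vedral \cite{HV} classical discord:
\begin{equation}
\CD(\rho)=S(A)-\min_{\{M_x\}}S(A|X).
\end{equation}
Here $\{M_x\}$ is any positive operator valued measure (POVM) on the whole of $B$, and $X$ is its outcome. The minimum is taken separately for each $\psi$.

Extensive blocks are needed for a meaningful limit. Without noise, two qubits of $\psi$ have mean purity $P=(4+2^{N-2})/(2^N+1)$. Their mean mutual information is therefore at most $\log(4P)\le24\cdot2^{-N}$. The sum of $\CD$ over pairs of qubits is thus negligible even before any noise acts.

{\it Parameters of the channel.} Let $V$ be a Stinespring isometry of $\Lambda$, with output $O$ and an environment $E$ of dimension at most four. Applying $V$ to half of a Bell pair $\Phi$ gives a pure state $\omega_{ROE}$, where $R$ is the other half. Put $\tau=\omega_O=\Lambda(I/2)$, $S_O=S(\tau)$ and $S_E=S(\omega_E)$, and define
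\begin{equation}
\begin{gathered}
q=S_O-S_E,\qquad s=E_F(\omega_{RE}),\\
\chi=S_O-E_F(\omega_{OE}),
\end{gathered}
\end{equation}
where $E_F$ is the entanglement of formation. The number $q$ is the coherent information, and $q<1$ because $\Lambda$ is not unitary. Rank-one POVMs on one part of a pure state generate exactly the pure-state decompositions of the rest. Hence $s$ is the least value of $S(R|X)$ over measurements of $O$, and $\chi$ is the classical discord of $\omega_{OR}$ with $R$ measured \cite{KW}. Since $S(R|X)\ge S(R|O)=-q$,
\begin{equation}
\max\{0,-q\}\le s\le1 .
\label{eq:srange}
\end{equation}

{\it Known results.} We use the following three facts.

(K1) If one side of a bipartite state $\sigma$ is a qubit, then $E_F(\sigma^{\otimes n})=nE_F(\sigma)$. Its entanglement cost is therefore $E_C(\sigma)=E_F(\sigma)$ (Adesso and Fang \cite{AF}, Theorem 1; see Ref.~\cite{Tang} for amplitude damping).

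(K2) Let $0\le s'<E_C(\sigma)$. Any state obtained by local operations and classical communication (LOCC) from a maximally entangled state of Schmidt rank at most $2^{ns'}$ has fidelity at most $K2^{-\gamma n}$ with $\sigma^{\otimes n}$. The constants $K,\gamma>0$ depend only on $\sigma$ and $s'$ (Wyderka \emph{et al.} \cite{Wyderka}, Theorem 8; see also Ref.~\cite{Schmitt}).

(K3) If two states of $AX$ have trace distance at most $\theta$, their values of $S(A|X)$ differ by at most $2\theta n_A+2\sqrt\theta$ \cite{Winter}. Consequently, at trace distance $\theta$,
\begin{equation}
|\CD(\rho)-\CD(\rho')|\le4\theta n_A+4\sqrt\theta .
\label{eq:cont}
\end{equation}

\section{Sudden death of classical correlations}
\label{sec:death}

We first identify a region in which no measurement of $B$ reveals any appreciable information about $A$. Write $\mathcal M$ for the channel that performs a POVM on $B$ and records the outcome.

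\medskip
\noindent\textbf{Proposition I.} {\it If $a+c>bq$ and $aq<bs+c$, then
\begin{equation}
\E\sup_{\mathcal M}\big\|(\mathrm{id}\otimes\mathcal M)\big(\rho-\tau^{\otimes(n_A+n_B)}\big)\big\|_1
\label{eq:hiding}
\end{equation}
is negligible. So are $\E\,\CD(\rho)$ and $\E\sup_{\mathcal M}|S(A|X)-n_AS_O|$.}
\medskip

The proof rests on the next lemma, which is proved in Appendix~\ref{app:gauss}. A \emph{Gaussian matrix} has independent standard complex Gaussian entries. We write $G_m$ for one of size $m\times d'$, and $G=G_d$.

\medskip
\noindent\textbf{Lemma 1.} {\it Let $d\ge2$, and let $\mathcal F$ be a set of $d\times d$ matrices with $0\le F\le I$. Let $\mathcal T$ be a set of positive semidefinite $d'\times d'$ matrices of trace at most one, with $0\in\mathcal T$. Suppose that the following hold for some $1\le\kappa\le d$, $0<\beta\le\sqrt d$, $\epsilon>0$ and integer $r\ge1$.
\begin{enumerate}
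\item[(a)] If a random $d\times d$ matrix $Z$ has centred, uncorrelated entries of variance $v$, then $\E\sup_F|\tr FZ|\le d\sqrt{\kappa v}$.
\item[(b)] For $1\le m\le d$,
\[
\E\sup_T\big|\tr(G_mTG_m^\dagger)-m\tr T\big|\le\beta\sqrt m+\beta^2 .
\]
\item[(c)] $\|T\|_{(r)}\le\epsilon$ for all $T\in\mathcal T$.
\end{enumerate}
Then $\Delta=d^{-1}\sup_{F,T}|\tr(FGTG^\dagger)-\tr F\tr T|$ satisfies}
\begin{equation}
\E\Delta\lesssim\Big[\epsilon+\sqrt{\frac\kappa r}+\Big(\frac\kappa d\Big)^{1/12}+\frac\beta{\sqrt d}\Big]\ln d .
\label{eq:lemma1}
\end{equation}

\begin{proof}[Proof of Proposition I]
{\it Choice of parameters.} We have $bs+c>0$. Otherwise $s=c=0$, and Eq.~(\ref{eq:srange}) would give $q\ge0$, contrary to $aq<bs+c$. We can therefore fix $\lambda$ with $\max\{0,aq\}<\lambda<bs+c$, and then $\delta>0$ such that $q'=q+2\delta$ obeys
\begin{equation}
q'<1,\qquad aq'<\lambda,\qquad bq'-c<a .
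\label{eq:param}
\end{equation}
Set $d=2^{n_A}$, $d'=2^{n_B+n_C}$ and $r=\lceil2^{\lambda N}\rceil$.

Replace $\psi$ by the Gaussian vector $2^{-N/2}\sum G_{ij}|i\rangle_A|j\rangle_{BC}$. Replace the noise on each block by its restriction $\tilde\Lambda_A$ or $\tilde\Lambda_B$ to the $\delta$-typical subspaces of output and environment, as defined in Appendix~\ref{app:typical}. This turns $\rho$ into an operator $\tilde\rho$ for which $\E\|\rho-\tilde\rho\|_1$ is negligible. Define
\begin{equation}
F(Q)=\tilde\Lambda_A^\dagger(Q),\qquad T(M)=\frac{\tilde\Lambda_B^\dagger(M)^{\TT}\otimes I_C}{d'} .
\label{eq:FT}
\end{equation}
With $F=F(Q)$ and $T=T(M)$, we then have
\begin{equation}
\tr[(Q\otimes M)\tilde\rho]=d^{-1}\tr(FGTG^\dagger).
\label{eq:born}
\end{equation}
Let
\begin{align*}
\mathcal F&=\{F(Q):0\le Q\le I\},\\
\mathcal T_0&=\{T(M):M\ge0,\ \tr M\tau^{\otimes n_B}\le1\}.
\end{align*}
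Appendix~\ref{app:verify} shows that these families satisfy (a) and (b) with
\begin{equation}
\kappa=2^{[n_Aq']_+},\qquad \beta=K_0N\,2^{[n_Bq'-n_C]_+/2},
\label{eq:kb}
\end{equation}
where $K_0\ge1$ is absolute. By Eq.~(\ref{eq:param}), $\kappa/r$, $\kappa/d$ and $\beta/\sqrt d$ are negligible.

{\it Enforcing condition (c).} We construct a negligible $\epsilon$ and an operator $Y\ge0$ with $\tr Y\le\epsilon^2$, such that (c) holds on
\begin{equation}
\begin{gathered}
\mathcal T=\{T(M):M\ge0,\ w(M)\le1\}\subset\mathcal T_0,\\
w(M)=\tr\big[M(\tau^{\otimes n_B}+Y/\epsilon)\big].
\end{gathered}
\end{equation}
If $s=0$, then $\lambda<c$. Since $\|T\|\le2^{-n_C}$ on $\mathcal T_0$, we may take $Y=0$ and $\epsilon=r2^{-n_C}$.

If $s>0$, choose $s'\in(0,s)$ with $\lambda<bs'+c$, and put $k=\lfloor2^{n_Bs'}\rfloor$. Then $r\le k2^{n_C}$ for large $N$. For $M\ge0$, let
\begin{equation}
f(M)=2^{-n_B}\big\|\Lambda^{\dagger\otimes n_B}(M)\big\|_{(k)} .
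\end{equation}
A rank-one POVM on the outputs of $\omega^{\otimes n_B}$ produces a decomposition $\{p_x,\phi_x\}$ of $\omega_{RE}^{\otimes n_B}$. Here $f(M_x)=p_x\nu_x$, where $\nu_x$ is the sum of the $k$ largest squared Schmidt coefficients of $\phi_x$. Truncate each $\phi_x$ to these $k$ terms, normalise it, and mix with the weights $p_x$. The mixture can be prepared by LOCC from a maximally entangled state of rank $k$. By joint concavity, its root fidelity with $\omega_{RE}^{\otimes n_B}$ is at least $\sum p_x\sqrt{\nu_x}\ge\sum f(M_x)$. Thus (K1) and (K2) give a negligible $\epsilon>0$, independent of the POVM, with
\begin{equation}
\sum_xf(M_x)\le\epsilon^2 .
\label{eq:sc}
\end{equation}
Since $f$ is subadditive, this extends to all POVMs.

Let $\hat f(M)$ be the supremum of $\sum f(M_x)$ over decompositions of $M$ into positive terms $M_x$. This function is finite, concave and positively homogeneous on the positive cone. It therefore has a supergradient $Y_0$ at the interior point $I$. Homogeneity gives $\tr Y_0=\hat f(I)\le\epsilon^2$ and $f(M)\le\tr Y_0M$ for all $M\ge0$. In particular, $Y_0\ge0$.

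Take $Y=\Pi_OY_0\Pi_O$, where $\Pi_O$ is the typical projector of the output. Because $\tilde\Lambda_B^\dagger(M)\le\Lambda^{\dagger\otimes n_B}(\Pi_OM\Pi_O)$, we obtain
\[
\|T(M)\|_{(r)}\le f(\Pi_OM\Pi_O)\le\tr YM\le\epsilon\,w(M),
\]
which is (c).

{\it Summing over outcomes.} Lemma 1 now shows that $\E\Delta$ is negligible. Consider any POVM, which may depend on $G$. By Eq.~(\ref{eq:born}) and homogeneity, for all $0\le Q\le I$,
\[
\big|\tr[(Q\otimes M_x)(\tilde\rho-\E\tilde\rho)]\big|\le w(M_x)\Delta .
\]
A Hermitian $Z$ has $\|Z\|_1\le2\sup_Q|\tr QZ|$, and $\sum_xw(M_x)\le1+\epsilon$. Hence
\begin{equation}
\|(\mathrm{id}\otimes\mathcal M)(\tilde\rho-\E\tilde\rho)\|_1\le2(1+\epsilon)\Delta .
\end{equation}
Since $\E\rho=\tau^{\otimes(n_A+n_B)}$ and $\E\|\rho-\tilde\rho\|_1$ is negligible, so is the quantity (\ref{eq:hiding}). The entropic claims follow from (K3) and Jensen's inequality.
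\end{proof}

\section{Exact decay law of classical correlations}
\label{sec:law}

Proposition I also gives the sharp upper bound where CC is extensive. The idea is to discard just enough of $A$ to enter its range of validity.

\medskip
\noindent\textbf{Proposition II.} {\it For every nonunitary qubit channel and $a+c\ne bq$, the mean $\E\,\CD(\rho)/N$ converges to the number $j$ in Eq.~(\ref{eq:main}). Moreover, $\CD(\rho)$ differs from its mean by a negligible amount, except with probability $\exp(-\Omega(2^{N/3}))$.}

\begin{proof}
Let $E_A$ and $E_B$ be the environments of the two blocks. Appendix~\ref{app:typical} shows that the entropy of a noisy block containing a fraction $x>0$ of the qubits satisfies
\begin{equation}
\E S/N\to xS_E+\min\{xq,1-x\}.
\label{eq:page}
\end{equation}

{\it Lower bound for $a+c>bq$.} Measure each qubit of $B$ with a rank-one POVM attaining $s$. Given the outcome, $AE_AE_BC$ is pure, so
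\[
S(A|X)\le S(E_A)+S(E_B|X)+n_C .
\]
Entropy and conditional entropy are concave, and the mean input state is maximally mixed. Therefore $\E S(E_A)\le n_AS_E$ and $\E S(E_B|X)\le n_Bs$. With Eq.~(\ref{eq:page}) and $\CD\ge0$, this gives
\[
\liminf\E\,\CD/N\ge\big[\min\{aq,b+c\}-bs-c\big]_+=j .
\]

{\it Upper bound for $a+c>bq$.} If $aq<bs+c$, Proposition I applies. Otherwise $q\ge0$, and
\begin{equation}
t_*=\frac{aq-bs-c}{1+q}
\end{equation}
lies in $[0,a/2)$. Fix $t\in(t_*,a/2)$ and split $A=A_1A_2$, where $A_2$ has $n_2=\lfloor tN\rfloor$ qubits. The fractions $(a-t,b,c+t)$ satisfy both hypotheses of Proposition I. Hence
\begin{equation}
\E\min_{\{M_x\}}S(A_1|X)=(n_A-n_2)S_O+o(1).
\label{eq:A1}
\end{equation}
Let $L$ consist of all input qubits outside $A_2$. For each POVM, $A_1X$ is obtained from $L$ by a channel. Data processing and the purity of $A_2E_{A_2}L$ give
\[
S(A_2|A_1X)\ge S(A_2|L)\ge S(E_{A_2})-n_2 .
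\]
Since $t<1/2$, the input state of $A_2$ is at negligible mean distance from the maximally mixed state (Appendix~\ref{app:typical}). Thus $\E S(E_{A_2})=n_2S_E+o(1)$. Adding Eq.~(\ref{eq:A1}) and using the chain rule, we find
\[
\liminf\frac1N\,\E\min_{\{M_x\}}S(A|X)\ge aS_O-t(1+q).
\]
Let $t\downarrow t_*$ and use Eq.~(\ref{eq:page}). The result is
\[
\limsup\E\,\CD/N\le\min\{aq,b+c\}-bs-c\le j .
\]

{\it The case $a+c<bq$.} Here we use the decoupling argument of random quantum coding \cite{HHWY}. Let $\xi$ be the state in which the noise has acted on $B$ only. By Appendix~\ref{app:typical}, $\xi_{AE_BC}$ is at negligible mean distance from $2^{-n_A}I\otimes\omega_E^{\otimes n_B}\otimes2^{-n_C}I$. Uhlmann's theorem then gives a channel on $B$ that maps $\xi_{AB}$ to $\Phi^{\otimes n_A}$ with negligible mean error. As $\xi_A$ is nearly maximally mixed, it also gives a channel on the same side that performs the reverse conversion.

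Both channels commute with the noise on $A$, and neither can increase $\CD$. By Eq.~(\ref{eq:cont}), $\E\,\CD(\rho)$ differs negligibly from
\[
\CD(\omega_{OR}^{\otimes n_A})=n_AS_O-E_F(\omega_{OE}^{\otimes n_A})=n_A\chi ,
\]
where the last equality is (K1).

{\it Concentration.} Consider the two sets of vectors $\psi$ on which $\CD$ is at least, or at most, its median. By concentration on the sphere \cite{AS}, $\psi$ lies within distance $2^{-N/3}$ of both sets, except with probability $\exp(-\Omega(2^{N/3}))$. Eq.~(\ref{eq:cont}) then places $\CD$ negligibly close to its median. Since $0\le\CD\le N$, the median and the mean also differ negligibly.
\end{proof}

The law has three phases.
\begin{enumerate}
\item {\it Decodable phase}, $a+c<bq$. The holder of $B$ can undo the noise on that block, and only the noise on $A$ reduces CC.
\item {\it Visible phase}, $a+c>bq$ and $aq>bs+c$. Measuring the qubits of $B$ one by one, without knowing $\psi$, is optimal to leading order.
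\item {\it Hidden phase}, $a+c>bq$ and $aq<bs+c$. CC is negligible for every measurement.
\end{enumerate}
The function $j$ is continuous between the last two phases, but it jumps at $a+c=bq$ by at least $a(\chi-q)$. This jump is strictly positive. Indeed, $\chi-q=S_E-E_F(\omega_{OE})$ is the classical discord of $\omega_{ER}$, which is not a product state because its mutual information is $1-q>0$.

\textbf{Remark 1.} For unital $\Lambda$, the preprints behind (K1) and (K2) can be replaced by King's theorem \cite{King}. It states that the minimal output R\'enyi entropy $s_\alpha$ of a unital qubit channel is additive for $\alpha\ge1$. The adjoint $\Lambda^\dagger$ is a unital channel with the same $s_\alpha$, and an antipodal pair of states attains the minimum. Hence $s=s_1$ and $E_F(\omega_{OE}^{\otimes n})=ns_1$. H\"older's inequality gives
\[
f(M)\le2^{-n_B(1-1/\alpha)(s_\alpha-s')}\,2^{-n_B}\tr M ,
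\]
which implies Eq.~(\ref{eq:sc}) for $\alpha>1$ close to one.

\textbf{Remark 2.} Inserting the noiseless values $q=\chi=1$ and $s=0$ in Eq.~(\ref{eq:main}) reproduces the known formula for discarded subsystems \cite{HLW,Mori}.

\subsection{Patterns for the three noise models}

We use the conventions of Ref.~\cite{KMS}. PDC applies $\sigma_z$ with probability $p/2$. DPC applies each Pauli matrix with probability $p/3$. ADC has the Kraus operators $|0\rangle\langle0|+\sqrt{1-p}\,|1\rangle\langle1|$ and $\sqrt p\,|0\rangle\langle1|$. For two equal halves, $a=b=1/2$ and $c=0$, Proposition II reads
\begin{equation}
\E\,\CD/N\to\tfrac12[q-s]_+ .
\label{eq:half}
\end{equation}

{\it Phase damping.} Measuring $\sigma_z$ on either qubit of $\omega_{RO}$ leaves the other one pure. Hence
\begin{equation}
q=1-h(p/2),\qquad s=0,\qquad\chi=1 .
\end{equation}
CC between the halves is extensive for all $p<1$.

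{\it Depolarizing noise.} Every rank-one outcome on either qubit of $\omega_{RO}$ leaves the other with eigenvalues $2p/3$ and $1-2p/3$. Thus
\begin{equation}
q=1-h(p)-p\log3,\qquad s=1-\chi=h(2p/3).
\end{equation}
On $[0,3/4]$, $q$ decreases and $s$ increases, and beyond this interval $q<0$. CC between the halves is therefore negligible for all $p$ above the unique root $p_c\approx0.10$ of $q=s$.

{\it Amplitude damping.} In the order $R,O,E$, the vector $|\omega\rangle$ is $(|000\rangle+\sqrt{1-p}\,|110\rangle+\sqrt p\,|101\rangle)/\sqrt2$. The concurrences of $\omega_{RE}$ and $\omega_{OE}$ are $\sqrt p$ and $\sqrt{p(1-p)}$, so Wootters' formula \cite{Wootters} gives
\begin{align}
q&=h\Big(\frac{1-p}2\Big)-h\Big(\frac p2\Big),\quad s=h\Big(\frac{1+\sqrt{1-p}}2\Big),\nonumber\\
\chi&=h\Big(\frac{1-p}2\Big)-h\Big(\frac{1+\sqrt{1-p+p^2}}2\Big).
\end{align}
Again $q-s$ is decreasing, and its root is $p_c\approx0.27$.

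In these models, $s$ is attained by measuring $\sigma_z$ (PDC, DPC) or $\sigma_x$ (ADC). For $a+c>bq$, Eq.~(\ref{eq:main}) thus remains exact if only projective measurements are allowed, as in Ref.~\cite{KMS}.

\section{Comparing classical correlations with other correlations}
\label{sec:other}

We now show that the hidden phase contains strongly correlated states. Let $\mathcal I=S(A)+S(B)-S(AB)$ be the mutual information and $D=\mathcal I-\CD$ the quantum discord. Let $E_R=\min_\sigma S(\rho\|\sigma)$, with $\sigma$ separable, be the relative entropy of entanglement. It is a lower bound on $E_F$ \cite{VP}.

\medskip
\noindent\textbf{Proposition III.} {\it Let $n_A=n_B=N/2$ and $q>0$. Then
\begin{equation}
\begin{gathered}
\frac{\E\,\mathcal I}N\to q,\qquad\frac{\E D}N\to\min\Big\{q,\frac{q+s}2\Big\},\\
\liminf\frac{\E E_R}N\ge\frac q2 .
\end{gathered}
\end{equation}
In particular, for $0<q<s$, entanglement is extensive while CC is negligible.}

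\begin{proof}
The two limits follow from Eqs.~(\ref{eq:page}) and (\ref{eq:half}). For the entanglement, fix $\delta>0$ and take $\tilde\rho$ and $\mathcal T_0$ as in Sec.~\ref{sec:death}, now with $d=d'=2^{N/2}$.

Put $\mu=2^{N(S_O-\delta)/2}$. For a unit vector $x$ on one half, the matrix $T_x=T(\mu\Pi_O|x\rangle\langle x|\Pi_O)$ belongs to $\mathcal T_0$. Eq.~(\ref{eq:born}) gives
\[
\langle x,y|\tilde\rho|x,y\rangle=\mu^{-2}\big\|(T_x^{\TT})^{1/2}GT_y^{1/2}\big\|_2^2 .
\]
Apply Lemma 3 of Appendix~\ref{app:gauss}, with $\beta$ from Eq.~(\ref{eq:kb}), and Markov's inequality. With probability tending to one, every separable $\sigma$ then obeys
\[
\tr\sigma\tilde\rho\le2^{-N(S_O-q/2-3\delta)} .
\]

Let $P$ project onto the eigenvalues of $\tilde\rho$ that exceed $2^{-N(S_E+2\delta)}$. The last bound gives $\tr P\sigma\le2^{-N(q/2-5\delta)}$. The rank of $\tilde\rho$ is at most $2^{N(S_E+\delta)}$, so $\tr(I-P)\tilde\rho\le2^{-N\delta}$. Hence $\tr P\rho\to1$ in probability. Data processing under the test $\{P,I-P\}$ yields
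\[
S(\rho\|\sigma)\ge N(q/2-5\delta)\tr P\rho-1 .
\]
Since $E_R\ge0$ and $\delta$ is arbitrary, the claim follows.
\end{proof}

Table~\ref{tab:window} lists the resulting ranges. In its last column, quantum discord accounts for the whole mutual information, up to a negligible amount.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Channel & CC extensive & CC negligible, $E_R$ extensive\\
\hline
PDC & $p<1$ & none\\
DPC & $p<0.10$ & $0.10<p<0.19$\\
ADC & $p<0.27$ & $0.27<p<1/2$\\
\hline
\end{tabular}
\caption{Correlations between two equal halves as $N\to\infty$. The decimals are rounded roots of $q=s$ and $q=0$.}
\label{tab:window}
\end{table}

{\it Distributed correlations.} Let the qubits be shared equally among a fixed number $k\ge3$ of parties. Each pair has $a=b=1/k\le c$ and so lies in the hidden phase. The distributed classical discord of Ref.~\cite{KMS}, which sums $\CD$ between one party and each of the others, is therefore negligible for arbitrarily weak fixed noise. For $k=3$, Eq.~(\ref{eq:page}) shows that each pair nevertheless has $\E\,\mathcal I/N\to[2q-1]_+/3$.

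{\it Local work.} The one-way local work \cite{Oppenheim} is $n_A+n_B$ minus the least entropy of $\rho$ after dephasing $B$ in some basis. In the hidden phase, Eq.~(\ref{eq:hiding}) and continuity of the entropy show that its mean differs negligibly from $(n_A+n_B)(1-S_O)$, the value for the product state $\tau^{\otimes(n_A+n_B)}$. Its growth with $p$ under ADC in this phase is thus due to local purity alone.

\section{Conclusion}
\label{sec:conclusion}

The fragility of classical correlations in generic states, observed numerically in Ref.~\cite{KMS}, obeys an exact law when the number of qubits is large. We derived this law for every nonunitary qubit channel, with no restriction on the measurement. It has a jump at the decoding threshold and a second threshold beyond which CC is exponentially small. Under depolarizing and amplitude damping noise, the second threshold is crossed while entanglement is still extensive, which reverses the order familiar from two qubits.

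Our statements are asymptotic, and we have not optimised the exponents. The behaviour on the line $a+c=bq$ and the exact entanglement per qubit remain open.

\appendix

\section{Gaussian model and typical subspaces}
\label{app:typical}

The estimates in this appendix are standard in random coding \cite{HHWY}; compare also Ref.~\cite{Sommers}.

For $g=2^{-N/2}\sum G_{ij}|i\rangle|j\rangle$, the vector $\psi=g/\|g\|$ is Haar distributed. Moreover $\E gg^\dagger=2^{-N}I$ and $\E(1-\|g\|)^2\le2^{-N}$.

For a block of $n$ qubits and $\delta>0$, let $\Pi_O$ project onto the eigenvalues of $\tau^{\otimes n}$ between $2^{-n(S_O+\delta)}$ and $2^{-n(S_O-\delta)}$. Its rank is at most $2^{n(S_O+\delta)}$. By Hoeffding's inequality, $\tr(I-\Pi_O)\tau^{\otimes n}$ is exponentially small in $n$. Define $\Pi_E$ in the same way from $\omega_E^{\otimes n}$, and put
\[
W=(\Pi_O\otimes\Pi_E)V^{\otimes n},\qquad\tilde\Lambda(Z)=\tr_EWZW^\dagger .
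\]
Then
\begin{equation}
\begin{aligned}
2^{-n}\tr_EWW^\dagger&\le\Pi_O\tau^{\otimes n}\le2^{-n(S_O-\delta)}I,\\
2^{-n}\tr_OWW^\dagger&\le\Pi_E\omega_E^{\otimes n}\le2^{-n(S_E-\delta)}I.
\end{aligned}
\label{eq:typ}
\end{equation}
Replacing $\psi$ by $g$, and $V^{\otimes n}$ by $W$ on one or two extensive blocks, changes the global vector by a negligible amount in mean square. Every reduced state therefore changes negligibly in mean trace norm.

Let $\xi=Kgg^\dagger K^\dagger$, where $K$ is a fixed contraction into a bipartite space with factors $1$ and $2$. Wick's formula gives
\begin{equation}
\E\|\xi_1-\E\xi_1\|_2^2=\tr(\E\xi_2)^2\le\|\E\xi_2\| .
\label{eq:wick}
\end{equation}
With $K=I$, this shows that $n$ input qubits differ from the maximally mixed state by at most $2^{n-N/2}$ in mean trace norm.

{\it Entropy of a block.} For $n$ noisy qubits, concavity gives $\E S\le nS_O$. Applied to the complementary system, subadditivity and concavity give $\E S\le nS_E+N-n$. For the converse, take $K=W\otimes I$, with factor $1$ the output of the block. Eqs.~(\ref{eq:typ}) and (\ref{eq:wick}) give
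\[
\E\tr\xi_1^2\le2^{-n(S_O-\delta)}+2^{-n(S_E-\delta)-(N-n)} .
\]
With probability tending to one, $\tr\xi_1^2$ is at most $2^{\delta N}$ times this bound, and $\xi_1$ is within $o(1)$ of the true state. Apply $S(\sigma)\ge-\log\tr\sigma^2$ to $\sigma=\xi_1/\tr\xi_1$, use (K3), and let $\delta\to0$. This proves Eq.~(\ref{eq:page}).

{\it Decoupling.} Let $K$ apply $W$ to $B$ only, with factor $1$ equal to $AE_BC$. Then $\xi_1$ and $\E\xi_1$ are supported on a fixed space of dimension at most $2^{n_A+n_C+n_B(S_E+\delta)}$. Eqs.~(\ref{eq:typ}) and (\ref{eq:wick}) give
\[
\E\|\xi_1-\E\xi_1\|_1^2\le2^{n_A+n_C-n_B(q-2\delta)} .
\]
For $a+c<bq$ and small $\delta$, this is negligible. Also, $\E\xi_1$ differs negligibly from $2^{-n_A}I\otimes\omega_E^{\otimes n_B}\otimes2^{-n_C}I$.

\section{Gaussian forms over two families of matrices}
\label{app:gauss}

Write $\langle Z,Z'\rangle=\tr Z^\dagger Z'$. We use the following classical facts \cite{LT,AS}, in which $H$ is a Gaussian matrix.

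(i) If one centred Gaussian process has smaller $L^2$ increments than another, its expected supremum is no larger (Sudakov--Fernique).

(ii) A bounded set $\mathcal F$ can be covered by $\mathcal N$ Hilbert--Schmidt balls of radius $u$, with $\ln\mathcal N\lesssim u^{-2}(\E\sup_F\re\langle H,F\rangle)^2$ (Sudakov).

(iii) In the $d\times d$ matrices, a Hilbert--Schmidt ball of radius $u$ can be covered by $\mathcal N$ operator-norm balls of radius $\eta$, with $\ln\mathcal N\lesssim(u\,\E\|H\|/\eta)^2\lesssim du^2/\eta^2$ (dual Sudakov).

(iv) If $f_1,\dots,f_{\mathcal N}$ are $\ell$-Lipschitz functions of $H$, then $\E\max_if_i-\max_i\E f_i\lesssim\ell\sqrt{\ln\mathcal N}$ (Gaussian concentration).

We begin with a matrix variant of Chevet's inequality \cite{LT}.

\medskip
\noindent\textbf{Lemma 2.} {\it Let $(Y,J)$ range over a set of pairs of $d\times m$ and $d'\times m$ matrices with $\|Y\|_2\le y$ and $\|J\|\le1$. If $H$ is a $d\times m$ Gaussian matrix, then}
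\begin{align}
\E\sup\re\langle G,YJ^\dagger\rangle\le\sqrt3\,\big[&\E\sup\re\langle H,Y\rangle+ym\nonumber\\
&+y\,\E\sup\|G_mJ\|_2\big].
\end{align}

\begin{proof}
Put $|Y|=(Y^\dagger Y)^{1/2}$. For a second pair $(Y',J')$, write $Y'=U|Y'|$ with $\|U\|\le1$. Then
\begin{align*}
YJ^\dagger-Y'J'^\dagger={}&(Y-Y')J^\dagger+U(|Y'|-|Y|)J^\dagger\\
&+U(|Y|J^\dagger-|Y'|J'^\dagger).
\end{align*}
The increments of the process on the left of the lemma are therefore dominated by those of
\[
\sqrt3\,\re\big[\langle H,Y\rangle+\langle H_0,|Y|\rangle+\langle G_m,|Y|J^\dagger\rangle\big],
\]
where $H_0$ is $m\times m$ and the three Gaussian matrices are independent. Apply (i). The second term in brackets is at most $y\|H_0\|_2$, whose mean is at most $ym$. The third is at most $y\|G_mJ\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma 1]
Condition (b) implies
\begin{equation}
\E\sup_T\|G_mT^{1/2}\|_2\le\sqrt m+\beta ,
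\label{eq:bsqrt}
\end{equation}
which is at most $2\sqrt d$ for $m=d$. Put $\zeta=\kappa/d$ and $t_0=1/(d\zeta^{1/4})$, so that $1/d\le t_0\le1$.

{\it Step 1: passing to a bilinear form.} This step is standard for Gaussian chaos; see, e.g., Ref.~\cite{KMR}. Let $G'$ be an independent copy of $G$. Write $G,G'=(\mathsf G\pm\mathsf G')/\sqrt2$, so that $\mathsf G$ and $\mathsf G'$ are again independent Gaussian matrices. Define
\[
\mathcal B(F,T)=\re\tr(F\mathsf GT\mathsf G'^\dagger)=\re\langle\mathsf G,F\mathsf G'T\rangle .
\]
Then $\tr(FGTG^\dagger)-\tr(FG'TG'^\dagger)=2\mathcal B(F,T)$. Jensen's inequality, the symmetry $\mathsf G\to-\mathsf G$ and $0\in\mathcal T$ give
\begin{equation}
d\,\E\Delta\le4\,\E\sup_{F,T}\mathcal B(F,T).
\label{eq:decouple}
\end{equation}
The same identity and (b) give
\begin{equation}
\E\sup_T\mathcal B(I,T)\le2\beta\sqrt d .
\label{eq:BI}
\end{equation}
Let $P_t$ project onto the eigenvalues of $T$ that exceed $t$. Split $T=T_>+T_<$, with
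\[
T_>=\int_{t_0}^1P_t\,dt,\qquad T_<=\min\{T,t_0\}.
\]

{\it Step 2: large eigenvalues.} Fix $t\in[t_0,1]$, and let $m$ be the largest rank of $P_t$ over $\mathcal T$. Then $m\le1/t\le d\zeta^{1/4}$, and we may assume $m\ge1$. Write $P_t=JJ^\dagger$, where $J$ has $m$ columns, some possibly zero, and $\|J\|\le1$. Since $tP_t\le T$, Eq.~(\ref{eq:bsqrt}) gives
\begin{gather*}
\E\sup\|\mathsf G'J\|_2\le2\sqrt{d/t},\\
m+\E\sup\|G_mJ\|_2\le(2\sqrt m+\beta)/\sqrt t .
\end{gather*}

We apply Lemma 2 twice. First condition on $\mathsf G'$ and take $Y=F\mathsf G'J$. The leading term that results is the expected supremum of
\[
\re\langle H,F\mathsf G'J\rangle=\re\langle\mathsf G',FHJ^\dagger\rangle .
\]
Next condition on $H$ and take $Y=FH$, noting that $\E\|H\|_2\le\sqrt{d/t}$. With $H'$ an independent copy of $H$, the two applications give
\[
\E\sup\mathcal B(F,P_t)\lesssim\E\sup_F|\tr FHH'^\dagger|+\frac{\sqrt d(\sqrt m+\beta)}t .
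\]

The entries of $HH'^\dagger$ are centred and uncorrelated, with variance $m$. By (a), the first term on the right is at most $d\sqrt{\kappa m}$. It is also at most $\E\|H\|_2\|H'\|_2\le dm$. If $m\le r$, then (c) gives $m\le\epsilon/t$. If $m>r$, then $\sqrt{\kappa m}\le m\sqrt{\kappa/r}\le t^{-1}\sqrt{\kappa/r}$. Integrating over $t$, we obtain
\begin{equation}
\E\sup\mathcal B(F,T_>)\lesssim\Big[\epsilon+\sqrt{\frac\kappa r}+\zeta^{1/8}+\frac\beta{\sqrt d}\Big]d\ln d=:\Theta .
\label{eq:top}
\end{equation}
The family $\{I\}$ also satisfies (a), so Eq.~(\ref{eq:top}) holds for it too. Together with Eq.~(\ref{eq:BI}) and symmetry, this gives
\begin{equation}
\E\sup_T\mathcal B(I,T_<)\lesssim\Theta .
\label{eq:lowI}
\end{equation}

{\it Step 3: small eigenvalues.} Let $\eta=\zeta^{1/12}$. Use (a), (ii) and (iii) with $u^2=\eta\sqrt{d\kappa}$. They give a $2\eta$-net $\mathcal F_0\subset\mathcal F$ in operator norm, with
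\[
\ln|\mathcal F_0|\lesssim\frac{d^2\kappa}{u^2}+\frac{du^2}{\eta^2}=\frac{2d^2\zeta^{1/2}}\eta .
\]
Moving $F$ to the nearest point of the net changes $\mathcal B(F,T_<)$ by at most $2\eta\|\mathsf GT^{1/2}\|_2\|\mathsf G'T^{1/2}\|_2$. The supremum of this error has mean at most $8\eta d$.

Now condition on $\mathsf G'$ and fix $F\in\mathcal F_0$. Since $\|F\|\le1$, fact (i) shows that the conditional mean of $\sup_T\mathcal B(F,T_<)$ is at most that of $\sup_T\mathcal B(I,T_<)$. As a function of $\mathsf G$, the former supremum is Lipschitz with constant $\ell=\sup_T\|\mathsf G'T_<\|_2$. Because $T_<^2\le t_0T$, we have $\E\ell\le2\sqrt{dt_0}=2\zeta^{-1/8}$. Fact (iv) and Eq.~(\ref{eq:lowI}) then give
\begin{align*}
\E\sup_{F,T}\mathcal B(F,T_<)&\lesssim\Theta+\eta d+d\zeta^{1/8}\eta^{-1/2}\\
&=\Theta+2d\zeta^{1/12}.
\end{align*}
Combining this with Eqs.~(\ref{eq:decouple}) and (\ref{eq:top}) proves Eq.~(\ref{eq:lemma1}).
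\end{proof}

\noindent\textbf{Lemma 3.} {\it Let $d=d'\ge2$. Let $\mathcal T$ be a set of positive semidefinite matrices of trace at most one that satisfies Eq.~(\ref{eq:bsqrt}) for all $m\le d^2$, with $\beta\ge1$. Then}
\begin{equation}
\E\sup_{T,T'\in\mathcal T}\big\|(T'^{\TT})^{1/2}GT^{1/2}\big\|_2\lesssim\beta\ln^2d .
\end{equation}

\begin{proof}
Let $P_t$ and $P'_u$ be the spectral projectors of $T$ and $T'^{\TT}$ above the levels $t$ and $u$. Since $T^{1/2}=\int_0^1P_t\,dt/(2\sqrt t)$, the norm in question is at most
\[
\int_0^1\!\!\int_0^1\|P'_uGP_t\|_2\,\frac{du\,dt}{4\sqrt{ut}} .
\]
The region $\min\{u,t\}<d^{-2}$ contributes at most $2\|G\|_2/d$, whose mean is at most $2$.

For $d^{-2}\le u\le t$, put $m=\lfloor1/t\rfloor$ and write $P_t=JJ^\dagger$ as before. Apply Lemma 2 with $Y=P'_uK$, where $K$ ranges over the $d\times m$ matrices with $\|K\|_2\le1$. This gives
\[
\E\sup\|P'_uGP_t\|_2\lesssim\frac{\sqrt m+\beta}{\sqrt u}+m+\frac{\sqrt m+\beta}{\sqrt t}\lesssim\frac\beta{\sqrt{ut}} .
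\]
The case $t\le u$ follows by transposition. Integration completes the proof.
\end{proof}

\section{Conditions (a) and (b) for local noise}
\label{app:verify}

We now verify Eq.~(\ref{eq:kb}). The map $\tilde\Lambda$ is completely positive and does not increase the trace, so $0\le F(Q)\le I$. By Eq.~(\ref{eq:typ}), $\tr T\le1$ on $\mathcal T_0$.

{\it Condition (a).} For $F\in\mathcal F$,
\[
|\tr FZ|\le\|\tilde\Lambda_A(Z)\|_1\le2^{n_A(S_O+\delta)/2}\|\tilde\Lambda_A(Z)\|_2 .
\]
If the entries of $Z$ are centred and uncorrelated with variance $v$, then
\[
\E\|\tilde\Lambda_A(Z)\|_2^2=v\sum_{i,j}\|\tilde\Lambda_A(|i\rangle\langle j|)\|_2^2=vd^2\tr\tilde\omega^2 ,
\]
where $\tilde\omega=(\mathrm{id}\otimes\tilde\Lambda_A)(\Phi^{\otimes n_A})$. This operator has the same nonzero eigenvalues as $d^{-1}\tr_OWW^\dagger$. Hence $\tr\tilde\omega^2\le2^{-n_A(S_E-\delta)}$, and (a) holds for every $\kappa\ge2^{n_Aq'}$.

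{\it Condition (b).} We prove it for all $m\le2^N$. Let $g_1,\dots,g_m$ be the rows of $G_m$, regarded as vectors in $BC$. Write $\tau_B=\tau^{\otimes n_B}$, and define
\[
\Gamma_i=d'^{-1/2}\,\tau_B^{-1/2}(W\otimes I_C)g_i .
\]
We view $\Gamma_i$ as a matrix whose rows are labelled by the output of $B$ and whose columns are labelled by $E_BC$. The inverse is taken on the range of $\Pi_O$. From Eq.~(\ref{eq:FT}),
\[
\tr\big(G_mT(M)G_m^\dagger\big)=\tr\Big[\tau_B^{1/2}M\tau_B^{1/2}\sum_i\Gamma_i\Gamma_i^\dagger\Big].
\]
As $\tr M\tau_B\le1$, the left side of (b) is at most
\[
z=\E\Big\|\sum_i\big(\Gamma_i\Gamma_i^\dagger-\E\Gamma_i\Gamma_i^\dagger\big)\Big\| .
\]
Eq.~(\ref{eq:typ}) and $\Pi_O\tau_B^{-1}\le2^{n_B(S_O+\delta)}I$ give
\[
\|\E\Gamma_i\Gamma_i^\dagger\|\le1,\qquad\|\E\Gamma_i^\dagger\Gamma_i\|\le2^{n_Bq'-n_C}.
\]

We use the following bound \cite{Tropp}. A $d_1\times d_2$ matrix series $Z$ with independent Gaussian or Rademacher coefficients satisfies
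\[
\Pr(\|Z\|\ge u)\le(d_1+d_2)\exp(-u^2/2v),
\]
where $v=\max\{\|\E ZZ^\dagger\|,\|\E Z^\dagger Z\|\}$. All dimensions here are at most $4^N$, so a union bound gives
\[
\E\max_{i\le m}\|\Gamma_i\|^2\lesssim N\,2^{[n_Bq'-n_C]_+}.
\]
Following Rudelson \cite{Rudelson}, we symmetrise with independent signs $\varepsilon_i$ and apply the same bound with the $\Gamma_i$ fixed:
\begin{align*}
z&\le2\,\E\Big\|\sum_i\varepsilon_i\Gamma_i\Gamma_i^\dagger\Big\|\lesssim\sqrt N\,\E\Big\|\sum_i(\Gamma_i\Gamma_i^\dagger)^2\Big\|^{1/2}\\
&\le\sqrt N\,\Big(\E\max_i\|\Gamma_i\|^2\Big)^{1/2}(m+z)^{1/2}.
\end{align*}
Thus $z\le\beta\sqrt{m+z}$, with $\beta$ as in Eq.~(\ref{eq:kb}). Solving for $z$ gives $z\le\beta\sqrt m+\beta^2$, which is (b).

\end{document}
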